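\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\thispagestyle{empty}
\vspace*{0.8cm}
\begin{center}
{\huge The Plaquette, the Cube and the Duality Rotation}
\vspace*{2cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
The XY-plaquette model is known to have a non-invertible $SO(2)$ duality symmetry in the continuum, while only discrete duality symmetries have been found in the XYZ-cube model. We show that both models have continuous non-invertible duality symmetries, and that these are exact in the modified Villain Hamiltonians at any value of the couplings. We first classify the translation-invariant dualities of the currents. They form a group that remains infinite-dimensional after the locally generated symmetries are divided out. In the XY-plaquette this group has the continuum $SO(2)$ as a quotient. In the XYZ-cube it rotates the staggered momentum and winding charges into each other by an arbitrary angle. In neither model does the rotation lift to an $SO(2)$ subgroup. We then realize a continuous family of rotations as condensation defects with a finite-range action, and we compute the fusion of any two duality operators.

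\newpage
\tableofcontents
\newpage

\section{Introduction}

Describing a global symmetry through its topological operators \cite{GKSW} makes room for symmetries that have no inverse. Self-dual theories provide many examples: a duality combined with a gauging gives a defect whose fusion with its conjugate is a condensation defect \cite{CCHLS,KOZ,RSS}. If continuous groups are gauged with flat connections, no condition on the couplings is needed. This leads to a T-duality defect of the compact boson at any radius \cite{ACGHP,CLR}, and to a continuous duality rotation of Maxwell theory \cite{HMM,Paznokas} that extends the rational defects of \cite{NRS}.

Duality defects also exist in theories with subsystem symmetries \cite{CLYZ}. The simplest gapless examples are the XY-plaquette \cite{PBF,SS} and the XYZ-cube \cite{GLSSmore}. For both, Spieler \cite{Spieler} obtained discrete duality defects by gauging a $\Z_N$ subsystem symmetry. Bedogna and Mancani \cite{BM} removed the restriction on the couplings, using the Symmetry Topological Field Theory (SymTFT) of \cite{ABM}. They found a non-invertible $SO(2)$ in the XY-plaquette, also in the presence of a $\theta$-term, and only a discrete symmetry in the XYZ-cube. Their analysis is in the continuum, their transformations are constant $2\times2$ matrices, and the fusion they compute is that of a defect with its conjugate.

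Several related structures have since been put on the lattice. Furukawa \cite{Furukawa} realized the $\theta$-term of the XY-plaquette, together with a foliated variant. The T-duality defect of the compact boson at irrational radius was constructed in \cite{AGG}, and a $\Z_N$ duality defect in Hamiltonian lattice Maxwell theory in \cite{AKT}. To our knowledge, a continuous non-invertible duality rotation has not been realized in any of these lattice models. For subsystem symmetries the lattice matters even at low energy, because there are gapless modes with momenta of the order of the cutoff \cite{GLSSuv}. There is then no reason for a duality to act by the same matrix at all momenta.

In this work we let the matrix depend on the momentum, and we study the modified Villain Hamiltonians of the two models. We determine the full group $G$ of translation-invariant, exponentially localized dualities of the currents, see eq.~\eqref{eq:classification}. Like any free theory, these models have infinitely many symmetries generated by local conserved charges. We show that these form exactly the subgroup of $G$ that acts trivially on the subsystem charges, and that the quotient is still infinite-dimensional. Every $g\in G$ defines an operator that commutes with the Hamiltonian. On each torus and at each value of the couplings, the possible actions on the charges form a continuum, and only finitely many of them can be implemented invertibly. We find the fusion rule of any two of these operators, eq.~\eqref{eq:fusion}.

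In particular, the XYZ-cube has continuous non-invertible duality symmetries. The groups found in \cite{BM} are the values of $G$ at zero momentum. At momentum $(\pi,0,0)$, which is also gapless, the XYZ-cube has the same $SO(2)$ that the XY-plaquette has at zero momentum. In both models we write the rotation as a condensation defect with finite-range discrete torsion, eq.~\eqref{eq:K}, and we give the corresponding defect in the 4+1d SymTFT. The momentum dependence cannot be avoided: whatever the Hamiltonian, no translation-invariant linear action of $SO(2)$ on the lattice currents reduces to the duality rotation.

Some of our tools are borrowed. Treating a duality as a locality-preserving automorphism of the symmetric operators follows \cite{JSW}, and the description of translation-invariant maps by their symbols is standard for stabilizer codes and Clifford automata \cite{SVW,Haah}. The form of the operators on the charge lattice is familiar from toroidal conformal field theory \cite{FGRS,BBR}. The Gaussian representation of a canonical transformation through its Cayley transform is that of \cite{MW}. As in \cite{BM}, the defects that we obtain in the physical theory lie at fixed time. We do not construct defect Hamiltonians.

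The sections are arranged as follows. In sec.~\ref{sec:models} we set up the lattice models and their charges. In sec.~\ref{sec:duality} we classify the dualities and construct the operators. In sec.~\ref{sec:cond} we build the condensation defects, and in sec.~\ref{sec:concl} we list some open questions. The fusion rules are derived in app.~\ref{app:fusion}, and non-linear transformations are excluded in app.~\ref{app:nonlinear}.

\section{Villain models and subsystem charges}\label{sec:models}

In this section we review the modified Villain formulation \cite{GLSSvillain} in its Hamiltonian version \cite{FS}. We treat the two models together: $d=2$ is the XY-plaquette and $d=3$ is the XYZ-cube.

\subsection{XY-plaquette and XYZ-cube models}

Space is the periodic lattice $\Gamma=\Z_{L_1}\times\dots\times\Z_{L_d}$, with $L_i\geq2$. We refer to plaquettes ($d=2$) and cubes ($d=3$) as cells, and label each cell by its lowest corner. Fields on sites and fields on cells are then both vectors in $\R^\Gamma$. With $(T_if)(s)=f(s+e_i)$, we define
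\begin{equation}
T=\prod_{i=1}^dT_i\;,\qquad D=\prod_{i=1}^d(T_i-1)\;,\qquad D^\top=(-1)^d\,T^{-1}D\;.
\end{equation}

By a \emph{kernel} we mean a real operator $Q=\sum_{n\in\Z^d}Q_n\prod_iT_i^{n_i}$ with exponentially decaying coefficients, or a matrix of such operators. Its symbol $Q(k)$ is obtained by replacing $T_i$ with $e^{ik_i}$. The symbols of kernels are precisely the real-analytic functions on the Brillouin zone that obey $Q(-k)=\overline{Q(k)}$, and $Q^\top(k)=Q(k)^\dagger$. The same kernel acts on all tori, and identities between kernels are understood to hold for all $k$.

The variables are a real field $\phi$ on sites, with conjugate momentum $p$, and an integer field $n$ on cells. Wavefunctions are invariant under
\begin{equation}
\phi\to\phi+2\pi\ell\;,\qquad n\to n+D\ell\;,\qquad \ell\in\Z^\Gamma\;.
\end{equation}
The fields $p$ and $b=D\phi-2\pi n$ are gauge invariant, and $[b_c,p_s]=iD_{cs}$.

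\subsubsection*{Theta terms}

A $\theta$-term shifts $p$ by a term linear in $b$. The components of $p+Sb$ commute with each other if and only if $SD$ is symmetric, that is, if $S$ belongs to
\begin{equation}\label{eq:calS}
\cS=\big\{\,S\ \text{a scalar kernel}\;:\;S=(-1)^d\,T^{-1}S^\top\big\}\;.
\end{equation}
Our basic examples involve only the cells that touch a given site,
\begin{align}
\text{XY-plaquette:}\qquad S&=\tfrac14(1+T_1^{-1})(1+T_2^{-1})\;,\label{eq:SXY}\\[4pt]
\text{XYZ-cube:}\qquad S&=\tfrac18(1-T_1^{-1})(1+T_2^{-1})(1+T_3^{-1})\;.\label{eq:SXYZ}
\end{align}
The first is an average, and the second is a discretization of $\frac12\partial_x$.

Given $R>0$ and any finite-range $\Theta\in\cS$, we define the currents and the Hamiltonian by
\begin{equation}\label{eq:H}
E=\frac{\sqrt{2\pi}}{R}\Big(p+\frac{\Theta b}{4\pi^2}\Big)\;,\qquad B=\frac{R}{\sqrt{2\pi}}\,b\;,\qquad H=\frac12\big(E\cdot E+B\cdot B\big)\;.
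\end{equation}
The remaining coupling of the model is the overall scale of $H$, which plays no role. For $d=2$ and $\Theta=\theta S$, with $S$ as in eq.~\eqref{eq:SXY}, this is a lattice Hamiltonian for the theory with $\theta$-term of \cite{BM,Furukawa}.

\subsubsection*{Current algebra}

We collect the currents in a doublet $J=(E,B)$, whose components $J_a$ are coordinates on $V=\R^\Gamma\oplus\R^\Gamma$. Then $H=\frac12J\cdot J$ and
\begin{equation}\label{eq:Omega}
[J_a,J_{a'}]=i\,\Omega_{aa'}\;,\qquad
\Omega=\begin{pmatrix}0&-D^\top\\ D&0\end{pmatrix}=DY\;,\qquad
Y=\begin{pmatrix}0&(-1)^{d+1}T^{-1}\\ 1&0\end{pmatrix}\;.
\end{equation}
The matrix $Y$ is orthogonal and $Y^2=(-1)^{d+1}T^{-1}$. It is the usual self-duality, which squares to a diagonal translation \cite{FS}, combined with charge conjugation when $d=2$. The equation of motion is $\dot J=\Omega J$, so the frequencies are $|\varepsilon(k)|$ with
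\begin{equation}
\varepsilon(k)=\prod_{i=1}^d2\sin\frac{k_i}{2}\;.
\end{equation}
The couplings $R$ and $\Theta$ have dropped out of these expressions. They enter only through the spectrum of charges.

\subsection{Subsystem charges}

The symbol of $D$ vanishes on
\begin{equation}
\cZ=\{\,k\;:\;k_i=0\ \text{for some}\ i\,\}\;.
\end{equation}
Let $\cZ_\Gamma$ be the set of momenta in $\cZ$ allowed on $\Gamma$, and let $\Pi$ be the orthogonal projector on these modes. Its image is $\ker D=\ker D^\top$. We split
\begin{equation}
V=V_0\oplus V_\perp\;,\qquad V_0=\ker\Omega\;,\qquad J=\hat q+J_\perp\;,\qquad \hat q=\Pi J\;.
\end{equation}
The components of $\hat q$ are the linear combinations of sums of $E$ and $B$ along lattice lines. They are the momentum and winding subsystem charges, and they commute with all currents.

To find their spectrum, set $\Lambda_0=\Pi\,\Z^\Gamma$. The Smith normal form of $T_i-1$ on $\Z^{L_i}$ has only entries $0$ and $1$, so the same holds for the tensor product $D$. Therefore $\Z^\Gamma/D\Z^\Gamma$ has no torsion, and the gauge classes of $n$ are labelled faithfully by $w=-\Pi n\in\Lambda_0$. Once a representative $n$ is fixed, the wavefunction is a function of $\phi$ on
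\begin{equation}
(\ker D)^\perp\;\times\;\frac{\ker D}{2\pi(\ker D\cap\Z^\Gamma)}\;.
\end{equation}
The lattice $\ker D\cap\Z^\Gamma$ is primitive in $\Z^\Gamma$, so its dual is $\Lambda_0$. The Fourier modes on the second factor are thus labelled by $m=\Pi p\in\Lambda_0$. On the first factor $J_\perp$ acts irreducibly, as a finite set of harmonic oscillators with Fock space $\cF$ and unique vacuum. Hence the Hilbert space is
\begin{equation}\label{eq:Lambda}
\mathcal H=\bigoplus_{q\in\Lambda}|q\rangle\otimes\cF\;,\qquad
\Lambda=\Big\{\sqrt{2\pi}\,\Big(\frac1R\Big(m+\frac{\Theta w}{2\pi}\Big),\;Rw\Big)\;:\;m,w\in\Lambda_0\Big\}\;,
\end{equation}
and $H=\frac12\hat q\cdot\hat q+\frac12J_\perp\cdot J_\perp$. For all couplings, $\Lambda$ is a lattice of full rank in $V_0$.

\section{Dualities of the XY-plaquette and XYZ-cube}\label{sec:duality}

In this section we first find all dualities of the currents and their action on the charges. We then turn them into operators on $\mathcal H$.

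\subsection{The duality group}

A duality is a transformation $J\to gJ$, with $g$ a $2\times2$ kernel, that preserves the commutators and the Hamiltonian,
\begin{equation}\label{eq:Gdef}
G=\big\{\,g\;:\;g\,\Omega\,g^\top=\Omega\;,\quad g^\top g=1\,\big\}\;.
\end{equation}
Allowing polynomials in the currents gives nothing new, as we show in app.~\ref{app:nonlinear}.

The conditions \eqref{eq:Gdef} say that $g$ is orthogonal and commutes with $\Omega=DY$. Since $D(k)\neq0$ on a dense set, $g$ commutes with $Y$. It follows that $g=a+cY$, where $a$ and $c$ are the entries of the first column of $g$. The matrix $Y(k)$ is unitary and has two distinct eigenvalues $\pm y$, which define a double cover of the Brillouin zone,
\begin{equation}
\widehat{\mathbb T}=\big\{(k,y)\;:\;y^2=(-1)^{d+1}e^{-i(k_1+\dots+k_d)}\big\}\;.
\end{equation}
This is a $d$-torus with angular coordinates $\kappa=(k_1,\dots,k_{d-1},\arg y)$, because these determine $e^{ik_d}$. The map $(k,y)\to(-k,\bar y)$ is $\kappa\to-\kappa$.

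The eigenvalues of $g$ combine into one function $\gamma(\kappa)=a(k)+c(k)y$ on $\widehat{\mathbb T}$. We can recover $a$ and $c$ from the parts of $\gamma$ that are even and odd in $y$. So $a$ and $c$ are kernels if and only if $\gamma$ is analytic and $\gamma(-\kappa)=\overline{\gamma(\kappa)}$. Moreover, $g$ is orthogonal if and only if $|\gamma|=1$. We conclude that
\begin{equation}\label{eq:Gmaps}
G\cong\big\{\,\gamma:\widehat{\mathbb T}\to U(1)\ \text{analytic}\;:\;\gamma(-\kappa)=\overline{\gamma(\kappa)}\,\big\}\;.
\end{equation}

Any such function can be written as $\gamma=e^{i\nu\cdot\kappa}e^{i\xi(\kappa)}$, where $\nu\in\Z^d$ are its winding numbers and $\xi$ is real, periodic and analytic. The reality condition implies that $\xi(\kappa)+\xi(-\kappa)$ is a constant in $2\pi\Z$. After extracting a sign we can take $\xi$ to be odd, and it is then unique. The function $i\xi$ corresponds to an antisymmetric kernel $X=\alpha+c'Y$. Using $Y^\top=(-1)^{d+1}TY$, antisymmetry means $\alpha^\top=-\alpha$ and $c'=-S^\top$ with $S\in\cS$. Therefore every duality has a unique expression
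\begin{equation}\label{eq:classification}
g=\pm\,T_1^{\nu_1}\cdots T_{d-1}^{\nu_{d-1}}\,Y^{\nu_d}\,\exp\big(\alpha+X_S\big)\;,\qquad
X_S=\begin{pmatrix}0&S\\-S^\top&0\end{pmatrix}\;,
\end{equation}
with $\nu\in\Z^d$, $\alpha^\top=-\alpha$ and $S\in\cS$, and every such expression is a duality.

The discrete factor consists of charge conjugation, translations and the self-duality. The generators $\alpha$ act in the same way on $E$ and $B$, like infinitesimal translations. The generators $X_S$ rotate $E$ into $B$, and they are labelled by the same space $\cS$ as the $\theta$-terms. If $g$ has finite range, then $\gamma$ is an invertible Laurent polynomial and hence a monomial. So the continuous part of $G$ necessarily has tails, even when its generator has finite range.

\subsection{Action on the charges}\label{sec:charges}

Some elements of $G$ are ordinary symmetries. If $M$ is a symmetric $2\times2$ kernel that commutes with $\Omega$, then $\frac12J\cdot MJ$ is a conserved sum of exponentially localized, gauge-invariant terms. It generates the transformation $e^{\Omega M}$ by a unitary operator. We call $G_{\rm loc}$ the subgroup of these transformations, and we claim that
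\begin{equation}\label{eq:Gloc}
G_{\rm loc}=\big\{\,g\in G\;:\;g(k)=1\ \text{for all}\ k\in\cZ\,\big\}\;.
\end{equation}
One inclusion is clear, since $\Omega$ vanishes on $\cZ$. For the other, let $\widehat\cZ\subset\widehat{\mathbb T}$ be the preimage of $\cZ$, and suppose that $\gamma=1$ on it. The set $\cZ$ contains the $d$ coordinate axes, and $y$ changes sign around each of them. Hence $\widehat\cZ$ is connected, and its loops generate a subgroup of finite index in $\pi_1(\widehat{\mathbb T})$. This forces $\nu=0$, and it forces $\xi$ to be constant on $\widehat\cZ$. Being odd, $\xi$ vanishes there, and the sign in eq.~\eqref{eq:classification} is $+$.

The generator $X$ thus vanishes on each hyperplane $k_i=0$. Dividing successively by $e^{ik_i}-1$, we get $X=DX'$ with $X'$ a kernel. Then $X=\Omega M$ with $M=Y^{-1}X'$. This $M$ commutes with $\Omega$, and it is symmetric because $X$ and $\Omega$ are antisymmetric. This proves eq.~\eqref{eq:Gloc}.

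So $G/G_{\rm loc}$ is the group by which the dualities act on the subsystem charges of all tori. It is infinite-dimensional. Indeed, for $S$ as in eq.~\eqref{eq:SXY} or \eqref{eq:SXYZ}, the kernels $S\,(T_1+T_1^{-1})^j$ with $j\geq0$ lie in $\cS$, and they are linearly independent on the $k_1$ axis.

\subsubsection*{Continuous rotations in both models}

The $k_1$ axis lies in $\cZ$ and contains two momenta at which all symbols are real. We name them as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|cc}
 & k_* & k_\circ\\ \hline
\text{XY-plaquette} & (0,0) & (\pi,0)\\
\text{XYZ-cube} & (\pi,0,0) & (0,0,0)
\end{array}
\qquad
Y(k_*)=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
Y(k_\circ)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
At both momenta $\alpha$ vanishes. At $k_\circ$, eq.~\eqref{eq:calS} reads $S(k_\circ)=-S(k_\circ)$, so the continuous generators vanish too. The image of $G$ at $k_\circ$ is then the discrete group $\{\pm1,\pm Y(k_\circ)\}$. At $k_*$ there is no such constraint, and both examples have $S(k_*)=1$. Thus
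\begin{equation}\label{eq:rotation}
e^{-\omega X_S}(k_*)=\begin{pmatrix}\cos\omega&-\sin\omega\\ \sin\omega&\cos\omega\end{pmatrix}\;,
\end{equation}
and evaluation at $k_*$ maps $G/G_{\rm loc}$ onto $SO(2)$.

At zero momentum we have recovered the result of \cite{BM}: an $SO(2)$ for the XY-plaquette and a discrete group for the XYZ-cube. The table shows that the two models differ only in the position of $k_*$. For even $L_1$, the XYZ-cube rotation acts by eq.~\eqref{eq:rotation} on the staggered charges
\begin{equation}
\Big(\sum_s(-1)^{s_1}E_s\;,\ \sum_s(-1)^{s_1}B_s\Big)\;.
\end{equation}
It also acts on low-energy oscillators. Near $(\pi,0,0)$ the frequency is $2|k_2k_3|$ to leading order, as for an XY-plaquette in the $(y,z)$ plane. Permuting the axes in eq.~\eqref{eq:SXYZ} gives three generators that rotate independently at $(\pi,0,0)$, $(0,\pi,0)$ and $(0,0,\pi)$.

\subsection{Obstruction to an $SO(2)$ subgroup}\label{sec:nogo}

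The transformation $e^{-\omega X_S}$ rotates by an angle $\omega|S(k)|$, so it is not periodic in $\omega$. One may ask whether a better generator, or a different Hamiltonian, gives an honest $SO(2)$. We now show that this is impossible, even for the action on the charges alone.

Let $g$ be any kernel with $g\,\Omega\,g^\top=\Omega$. We do not assume that it preserves $H$. Suppose that $g(k)^N=1$ on $\cZ$ for some $N\geq1$. We claim that
\begin{equation}\label{eq:nogo}
g(k_*)=\pm1\;.
\end{equation}
Dividing the condition on $g$ by $D(k)$ and using continuity, we get $g(k)Y(k)g(k)^\dagger=Y(k)$ for all $k$. At $k_\circ$ this says that the real matrix $g(k_\circ)$ is of the form
\begin{equation}
\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}0&t\\t^{-1}&0\end{pmatrix}\;.
\end{equation}
Its eigenvalues are real roots of unity, so they lie in $\{1,-1\}$. Along the $k_1$ axis the eigenvalues are always $N$-th roots of unity, so by continuity they do not change. At $k_*$ the condition on $g$ says that $\det g(k_*)=1$, and therefore the two eigenvalues are equal. A matrix of finite order is diagonalizable, and eq.~\eqref{eq:nogo} follows.

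Hence no rotation of order three or more lifts to an element of finite order. In particular, the surjection $G/G_{\rm loc}\to SO(2)$ does not split. The argument is in the spirit of the Nielsen--Ninomiya theorem \cite{NN}. Other known responses to such obstructions are the non-ultralocal self-dual $\theta$-term of \cite{AGS} and the infinite-dimensional algebra of lattice charges of \cite{CPS}.

\subsection{Duality operators}\label{sec:operators}

Fix $\Gamma$ and the couplings. Each $g\in G$ preserves $V_0$ and $V_\perp$, and on $V_\perp$ it is a canonical transformation that preserves the oscillator Hamiltonian. By the Stone--von Neumann theorem there is a unitary $U_g$ on $\cF$ with $J_\perp U_g=U_g\,gJ_\perp$. It maps the vacuum to a multiple of itself, and we fix its phase so that the vacuum is invariant. With this choice $U_gU_h=U_{gh}$.

On the charges, $g$ need not preserve the lattice $\Lambda$. We define
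\begin{equation}\label{eq:Dg}
\cD_g=\sum_{q\in\Lambda_g}|gq\rangle\langle q|\otimes U_g\;,\qquad \Lambda_g=\Lambda\cap g^{-1}\Lambda\;.
\end{equation}
This operator is never zero, since $0\in\Lambda_g$. It satisfies
\begin{equation}
J\,\cD_g=\cD_g\,gJ\;,\qquad [H,\cD_g]=0\;,
\end{equation}
so it maps each local current to an exponentially localized one.

No other operator can do better. Let $W(f)=e^{if\cdot J}$ for $f\in V$, and let $\mathcal O$ be a bounded operator with $W(f)\mathcal O=\mathcal O\,W(g^\top f)$ for all $f$. Taking $f\in V_0$ shows that the block of $\mathcal O$ from charge $q$ to charge $q'$ vanishes unless $q'=gq$. Taking $f\in V_\perp$, Schur's lemma shows that the surviving blocks are multiples of $U_g$. So $\mathcal O$ is $\cD_g$ times a function of the charges, and it annihilates every sector outside $\Lambda_g$. Since $g$ preserves volumes, we find that
\begin{equation}\label{eq:invertible}
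g\ \text{has an invertible implementation on}\ \Gamma\quad\Longleftrightarrow\quad g\Lambda=\Lambda\;.
\end{equation}

Only finitely many orthogonal maps of $V_0$ preserve a lattice of full rank. On the other hand, the identity component of $G$ acts on $V_0$ through a torus of large dimension. To compute it, note that an odd trigonometric polynomial $\xi$ can interpolate any odd function on the $2|\cZ_\Gamma|$ points of $\widehat{\mathbb T}$ above $\cZ_\Gamma$. The dimension is therefore half the number of these points not fixed by $\kappa\to-\kappa$. The fixed points lie above $(\pi,0)$ and $(0,\pi)$ for $d=2$, and above the origin and the permutations of $(\pi,\pi,0)$ for $d=3$. So the number of independent angles is
\begin{align}
\text{XY-plaquette:}\qquad&L_1+L_2-1-\delta\;,&&0\leq\delta\leq2\;,\nonumber\\[4pt]
\text{XYZ-cube:}\qquad&\textstyle\sum_{i<j}L_iL_j-\sum_iL_i+1-\delta\;,&&1\leq\delta\leq4\;,
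\end{align}
where $\delta$ counts how many of these special momenta are allowed on $\Gamma$. At any value of $R$ and $\Theta$, all but finitely many points of this torus are non-invertible symmetries.

The fusion of two arbitrary duality operators is computed in app.~\ref{app:fusion}. The result is
\begin{equation}\label{eq:fusion}
\cD_g\,\cD_h=\cD_{gh}\,P_h\;,\qquad \cD_g^\dagger=\cD_{g^{-1}}\;,
\end{equation}
where $P_h$ is the projector on the charges in $\Lambda_h$. It is the average over the subsystem symmetries that act trivially on $\Lambda_h$, that is, the higher gauging of this subgroup on the time slice.

\section{Condensation defects}\label{sec:cond}

Formula \eqref{eq:Dg} is written in terms of global data. In this section we show that a continuous family of duality operators is also given by a local action, which makes sense on a bounded region as well.

\subsection{Condensation defects on the lattice}

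Let $X$ be an antisymmetric finite-range kernel that commutes with $\Omega$. Then $M=X\Omega$ is symmetric and has finite range. We sum over all insertions of the currents on a time slice, with $M$ as discrete torsion,
\begin{equation}\label{eq:Kgeneral}
\cK[X]=\frac1{\mathcal N}\int_Vdf\;e^{\frac i4f\cdot Mf}\,W(f)\;.
\end{equation}
For $f=(u,\tilde u)$, the operator $W(f)$ equals $\prod_se^{iu_sE_s}\prod_ce^{i\tilde u_cB_c}$ times a phase bilinear in neighbouring $u$ and $\tilde u$. So the integrand is a product of local, gauge-invariant factors.

The integral is defined as follows. The torsion does not depend on the component of $f$ in $V_0$, and we normalize the integral over this component as a mean value. It then gives the projector $P_0$ on the neutral sector $q=0$. The infinite volume that we divide by is the usual divergence of defects with non-compact modes \cite{ACGHP,AGG}. On $V_\perp$, the matrix elements of $W(f)$ between states with finitely many quanta are polynomials times $\exp(-\frac14f\cdot|\Omega|f)$, where $|\Omega|=(\Omega^\top\Omega)^{1/2}$. The remaining integral thus converges absolutely between such states. Its vacuum expectation value is a convergent Gaussian integral and hence is not zero. We choose $\mathcal N$ to make it equal to one.

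\subsubsection*{Gluing condition}

From $W(f)W(f')=e^{-\frac i2f\cdot\Omega f'}W(f+f')$ we obtain
\begin{equation}\label{eq:JW}
J_aW(f)=\Big(-i\frac{\partial}{\partial f_a}-\frac12(\Omega f)_a\Big)W(f)\;,\qquad
W(f)J_a=\Big(-i\frac{\partial}{\partial f_a}+\frac12(\Omega f)_a\Big)W(f)\;.
\end{equation}
Let $F_a$ be the integral \eqref{eq:Kgeneral} with an extra factor of $f_a$, for the components along $V_\perp$. Integrating by parts gives
\begin{equation}\label{eq:parts}
J\,\cK=-\tfrac12(X+1)\,\Omega F\;,\qquad \cK\,J=-\tfrac12(X-1)\,\Omega F\;.
\end{equation}
The components along $V_0$ vanish on both sides. Eliminating $F$, we find the gluing condition
\begin{equation}\label{eq:gluing}
(1-X)\,J\,\cK=-(1+X)\,\cK\,J\;.
\end{equation}
The symbol of $X$ is anti-Hermitian, so $1-X$ is invertible as a kernel. Therefore $J\cK=\cK\,gJ$, with
\begin{equation}\label{eq:Cayley}
g=-\frac{1+X}{1-X}\;\in G\;.
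\end{equation}
It follows that $U_g^\dagger\cK$ commutes with all creation and annihilation operators, between states with finitely many quanta. Its matrix elements are then those of the identity times its vacuum expectation value, which is one. We have shown that
\begin{equation}\label{eq:KD}
\cK[X]=P_0\,\cD_g\;.
\end{equation}

\subsubsection*{Open defects}

Let $\Xi\subset\Gamma$ be a region that misses one lattice hyperplane in each direction. Define $\cK_\Xi$ by restricting the integral \eqref{eq:Kgeneral} to $f$ supported in $\Xi$. The equation $Du=0$ determines $u$ from its values on those hyperplanes, so no such $f\neq0$ lies in $V_0$. The integral therefore converges between states with definite charge and finitely many quanta, with no volume to divide by.

By construction, $\cK_\Xi$ commutes with every operator supported away from $\Xi$. The integration by parts in eq.~\eqref{eq:parts} is still valid for the components in $\Xi$. So the gluing condition \eqref{eq:gluing} holds exactly at all points whose distance from the complement of $\Xi$ exceeds the range of $X$.

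Conservation fails only at the edge of $\Xi$. To see this, we use $i[H,W(f)]=-(\Omega f)\cdot\partial_fW(f)$ and integrate by parts the components in $\Xi$. The diagonal entries of $\Omega$ vanish, and $(Mf)\cdot(\Omega f)=0$ because $X\Omega^2$ is antisymmetric. What remains is
\begin{equation}
i[H,\cK_\Xi]=-\frac1{\mathcal N}\int df\;e^{\frac i4f\cdot Mf}\sum_{a\notin\Xi}(\Omega f)_a\Big(\frac{\partial}{\partial f_a}+\frac i2(Mf)_a\Big)W(f)\;.
\end{equation}
Only points adjacent to $\Xi$ contribute to the sum.

\subsection{Rotation defects of the XY-plaquette and XYZ-cube}\label{sec:rotdef}

Now take $X=\lambda X_S$, with $\lambda\in\R$ and $S$ as in eq.~\eqref{eq:SXY} or \eqref{eq:SXYZ}. Then $M=\lambda\,SD$ times the identity matrix, and the defect is
\begin{equation}\label{eq:K}
\cK_\lambda=\frac1{\mathcal N}\int du\,d\tilde u\;\exp\Big[\,i\,u\cdot E+i\,\tilde u\cdot B+\frac{i\lambda}{4}\big(u\cdot SD\,u+\tilde u\cdot SD\,\tilde u\big)\Big]\;,
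\end{equation}
where
\begin{align}
\text{XY-plaquette:}\qquad SD&=\tfrac14(T_1-T_1^{-1})(T_2-T_2^{-1})\;,\nonumber\\[4pt]
\text{XYZ-cube:}\qquad SD&=\tfrac18(T_1-2+T_1^{-1})(T_2-T_2^{-1})(T_3-T_3^{-1})\;.
\end{align}
Since $X_S(k)^2=-|S(k)|^2$, the duality \eqref{eq:Cayley} is a rotation at each momentum,
\begin{equation}\label{eq:angle}
g_\lambda(k)=\cos\omega(k)-\sin\omega(k)\,\frac{X_S(k)}{|S(k)|}\;,\qquad \cot\frac{\omega(k)}{2}=\lambda\,|S(k)|\;,
\end{equation}
with $g_\lambda(k)=-1$ where $S(k)=0$. At $k_*$ it is the matrix \eqref{eq:rotation} with $\lambda=\cot(\omega/2)$, which covers all angles $0<\omega<2\pi$. For the XY-plaquette, the torsion at long wavelengths is proportional to $\cot(\omega/2)\,(u\,\partial_x\partial_yu+\tilde u\,\partial_x\partial_y\tilde u)$. This is the form of the edge term of the open defect in \cite{BM}.

From eq.~\eqref{eq:KD} we get
\begin{equation}\label{eq:KK}
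\cK_\lambda\,\cK_\mu=P_0\,\cD_{g_\lambda g_\mu}\;,\qquad \cK_\lambda\,\cK_{-\lambda}=P_0\;,
\end{equation}
and in $g_\lambda g_\mu$ the angles $\omega(k)$ add. The second relation is the lattice form of the higher gauging of $\R\times\R$ found in \cite{BM}.

The non-invertibility of these rotations is not an artifact of the projector $P_0$. Writing $g_\lambda=1-2(1-\lambda X_S)^{-1}$ shows that $\lambda\mapsto g_\lambda q$ is injective whenever $X_Sq\neq0$. A sphere contains finitely many points of $\Lambda$, so such a charge $q\in\Lambda$ lies in $\Lambda_{g_\lambda}$ for only finitely many $\lambda$. Charges with $X_Sq\neq0$ exist on every torus, because $S(k)\neq0$ at $k=(0,0)$ for $d=2$ and at $k=(2\pi/L_1,0,0)$ for $d=3$. By eq.~\eqref{eq:invertible}, all but finitely many $g_\lambda$ have no invertible implementation. For all but countably many $\lambda$, the only charges that survive are those with $X_Sq=0$.

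\subsubsection*{Higher-derivative deformations}

Higher-derivative terms can change the low-energy spectrum of these models \cite{SS,GLSSuv}, but the quadratic ones do not destroy the rotations. Consider $H_{\mathsf h}=\frac12J\cdot\mathsf hJ$, with $\mathsf h$ any symmetric finite-range kernel with positive-definite symbol, and set $X=\lambda X_S\mathsf h$.

The matrix $\mathsf hX$ is antisymmetric. So $X(k)$ has imaginary spectrum, and the Cayley transform \eqref{eq:Cayley} exists and obeys $g^\top\mathsf hg=\mathsf h$. The matrix $X\Omega=-\lambda S^\top D\,Y\mathsf hY$ equals its transpose $\lambda\,\Omega\,\mathsf hX_S$, so $g$ also preserves $\Omega$. Both $\mathsf h$ and $g$ preserve $V_0$ and $V_\perp$. The derivation of eq.~\eqref{eq:KD} then applies with the Fock vacuum of $H_{\mathsf h}$. Thus $H_{\mathsf h}$ commutes with a continuous family of defects $\cK[\lambda X_S\mathsf h]$ with finite-range action.

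\subsection{Condensation defects in 4+1d and the XYZ-cube}

We finally exhibit the new XYZ-cube defects in the continuum SymTFT. This subsection is at the level of classical equations of motion, and the results above do not depend on it. Writing $\partial_{xyz}=\partial_x\partial_y\partial_z$, the bulk action \cite{ABM,BM} is $\frac{i}{2\pi}\beta(A,\tilde A)$, with
\begin{equation}
\beta(A,\tilde A)=\int d^5x\,\Big[A_t(\partial_r\tilde A_{xyz}-\partial_{xyz}\tilde A_r)+A_r(\partial_{xyz}\tilde A_t-\partial_t\tilde A_{xyz})+A_{xyz}(\partial_t\tilde A_r-\partial_r\tilde A_t)\Big]\;.
\end{equation}
Integration by parts shows that $\beta$ is symmetric. Hence $\beta(A,A)$ does not vanish, which is why a constant shift of $\tilde A$ by $A$ is not a symmetry. However, $\beta(A,\partial_xA)=0$. So the action is invariant under the flow of
\begin{equation}
\delta\mathbf A=\sigma_1\partial_x\mathbf A\;,\qquad \mathbf A=(A,\tilde A)\;,\qquad\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}\;.
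\end{equation}
This is the long-wavelength limit of $2X_S$. The physical boundary condition of \cite{BM}, at unit rescaling parameter, is $\mathbf A_{xyz}=i\sigma_1\mathbf A_t$, and it is preserved.

On a surface $\Sigma$ at fixed $r$, we gauge $\R\times\R$ with a one-derivative torsion term,
\begin{align}
S_\lambda[\Sigma]=\frac{i}{2\pi}\int_\Sigma\Big[\;&v_t(A_{xyz}+\partial_{xyz}\varphi)-v_{xyz}(A_t+\partial_t\varphi)+\tilde v_t(\tilde A_{xyz}+\partial_{xyz}\tilde\varphi)-\tilde v_{xyz}(\tilde A_t+\partial_t\tilde\varphi)\nonumber\\
&-\frac\lambda2\big(v_t\,\partial_xv_{xyz}+\tilde v_t\,\partial_x\tilde v_{xyz}\big)\Big]\;.
\end{align}
The multipliers $\varphi$ and $\tilde\varphi$ make $v$ and $\tilde v$ flat. The equations of motion of the bulk fields give the jumps $\tilde A^R-\tilde A^L=v$ and $A^R-A^L=\tilde v$, for the components along $\Sigma$. As in \cite{BM}, we take the field on $\Sigma$ to be the average of its two limits. Varying $v$ and $\tilde v$ then gives, up to gauge transformations,
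\begin{equation}
A^R+A^L=\lambda\,\partial_xv\;,\qquad \tilde A^R+\tilde A^L=\lambda\,\partial_x\tilde v\;.
\end{equation}
Combining these equations, we obtain
\begin{equation}
(1-\lambda\sigma_1\partial_x)\,\mathbf A^R=-(1+\lambda\sigma_1\partial_x)\,\mathbf A^L\;,
\end{equation}
which is the continuum form of eq.~\eqref{eq:gluing}. The three generators $\sigma_1\partial_i$ are permuted, up to signs, by the cubic rotations, and they vanish on constant fields. They are therefore invisible in a search among constant matrices.

\section{Conclusions and outlook}\label{sec:concl}

We have shown that the XY-plaquette and the XYZ-cube both have continuous non-invertible duality symmetries, exactly on the lattice and at any value of the couplings. The translation-invariant dualities form the group \eqref{eq:Gmaps}. On a torus they act on the subsystem charges with, up to a bounded correction, one independent angle for each momentum charge. The $SO(2)$ of \cite{BM} is a quotient of this group, and it appears in the XYZ-cube at staggered momentum. It is not a subgroup in either model. The rotations are generated by condensation defects with a finite-range action, and all fusion products are given by eq.~\eqref{eq:fusion}.

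Several questions remain open. Our defects lie at fixed time, and it would be useful to construct the corresponding defect Hamiltonians. We expect them to carry non-compact edge modes, as in \cite{AGG}. We have also assumed translation invariance, while the position-dependent $\theta$-term of \cite{Furukawa} suggests that more dualities exist without it. Finally, all our Hamiltonians are quadratic, and we have not studied which discrete subgroups of $G$ survive interactions.

\appendix

\section{Fusion of duality operators}\label{app:fusion}

\subsection*{General fusion rule}

Using $U_gU_h=U_{gh}$ in eq.~\eqref{eq:Dg}, we have
\begin{equation}
\cD_g\,\cD_h=\sum_{q\,:\;q,\;hq,\;ghq\,\in\,\Lambda}|ghq\rangle\langle q|\otimes U_{gh}\;.
\end{equation}
The sum runs over $\Lambda_{gh}\cap\Lambda_h$, so the right-hand side is $\cD_{gh}P_h$. Since $g\Lambda_g=\Lambda_{g^{-1}}$, we also have $\cD_g^\dagger=\cD_{g^{-1}}$. This proves eq.~\eqref{eq:fusion}. The projector $P_0$ commutes with every $\cD_g$ and obeys $P_0P_h=P_0$, which gives eq.~\eqref{eq:KK}.

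The subsystem symmetry group is the torus of characters $\chi$ of $\Lambda$, acting as $\chi(\hat q)$. Let $\Lambda_h^\perp$ be the closed subgroup of characters that are trivial on $\Lambda_h$. It is the character group of $\Lambda/\Lambda_h$, so orthogonality of characters gives
\begin{equation}
P_h=\int_{\Lambda_h^\perp}d\chi\;\chi(\hat q)\;,
\end{equation}
with the normalized Haar measure. This is the condensation of $\Lambda_h^\perp$.

\subsection*{Finite condensates}

As a check, take $\Theta=0$, $R^2=N\in\Z$ and $g=Y$. By eq.~\eqref{eq:Lambda}, $\Lambda_Y$ consists of the charges with $m\in N\Lambda_0$. So $\cD_Y^\dagger\cD_Y$ is the condensation of the $\Z_N$ momentum subsystem symmetry, of order $N^{|\cZ_\Gamma|}$, as found in \cite{Spieler}.

The rotations give new finite condensates. Take $\Theta=0$, $R=1$ and $\lambda\in2^{d+1}\Z$, so that $X=\lambda X_S$ has even integer coefficients. Then $X\Lambda\subset2\Lambda$, and the group $\Lambda/(1-X)\Lambda$ has odd order $\det(1-X)|_{V_0}$. Since $g_\lambda=1-2(1-X)^{-1}$, a charge $q\in\Lambda$ lies in $\Lambda_{g_\lambda}$ if and only if $2q\in(1-X)\Lambda$. As the order is odd, this is equivalent to $q\in(1-X)\Lambda$. The condensed group thus has order
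\begin{equation}
\big|\Lambda_{g_\lambda}^\perp\big|=\prod_{k\in\cZ_\Gamma}\big(1+\lambda^2|S(k)|^2\big)\;.
\end{equation}
For the XY-plaquette, $|S|^2=\cos^2(k_i/2)$ on the $k_i$ axis. Averaging the logarithm over each axis gives, as $L_1,L_2\to\infty$,
\begin{equation}
\big|\Lambda_{g_\lambda}^\perp\big|^{\frac1{L_1+L_2}}\;\longrightarrow\;\bigg(\frac{1+\sqrt{1+\lambda^2}}{2}\bigg)^2\;.
\end{equation}
For $\lambda\neq0$ this number is irrational, in contrast with the integer $N$ of a $\Z_N$ gauging. A similar growth occurs for the ground state degeneracy of infinite-component Chern--Simons theories \cite{iCS}.

\section{Non-linear transformations}\label{app:nonlinear}

Consider a translation-invariant transformation on $\Z^d$ that commutes with time evolution. Assume that it sends each current to a Weyl-ordered polynomial of finite degree in the currents, with exponentially decaying coefficients. We show that it has no terms of degree $j\geq2$.

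Since $H$ is quadratic, $i[H,\cdot\,]$ acts on Weyl-ordered polynomials through $\dot J=\Omega J$ and the Leibniz rule. It preserves the degree, so each homogeneous part must be compatible with time evolution separately. Lift the momenta to $\R^d$, where $\Omega(k)$ has continuous eigenvectors with eigenvalues $i\sigma\varepsilon(k)$, $\sigma=\pm1$. In this basis the coefficients of the degree-$j$ part are continuous functions $C^\sigma_{\sigma_1\dots\sigma_j}$ of $j$ momenta, and they obey
\begin{equation}
\Big[\,\sigma\,\varepsilon\big(k^{(1)}+\dots+k^{(j)}\big)-\sum_{l=1}^j\sigma_l\,\varepsilon\big(k^{(l)}\big)\Big]\;C^\sigma_{\sigma_1\dots\sigma_j}\big(k^{(1)},\dots,k^{(j)}\big)=0\;.
\end{equation}
For $j\geq2$, the mixed derivative of the bracket with respect to $k^{(1)}_1$ and $k^{(2)}_1$ is $-\frac\sigma4\,\varepsilon(\sum_lk^{(l)})$. So the bracket is an analytic function that is not identically zero, and its zero set is nowhere dense. By continuity $C=0$.

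The transformation is therefore of the form $J\to gJ+J_0$, with $J_0$ a constant. Invariance of $H$ on a torus requires $g^\top g=1$ and $J_0=0$. Together with the invariance of the commutators, this leaves precisely the group \eqref{eq:Gdef}.

\end{document}
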